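\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumerate}

\newcommand{\cd}{\mathbb{C}^2}
\newcommand{\pd}{\mathbb{P}^2}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\title{On the escape rates of proper polynomial mappings in $\cd$}
\author{Claude}
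\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:\cd\to\cd$ be a proper polynomial map with first dynamical degree $\la_1>1$. We show that the escape rates larger than 1 of its orbits form an interval (possibly empty) together with $\la_1$. If infinity is attracting, or if a certain mean exponent is larger than 1, then almost all escaping points for the Green current have the same rate. No assumption is made on the action of $f$ on the line at infinity, or on its indeterminacy points.
\end{abstract}

\maketitle

\section{Introduction}

An unbounded orbit of a polynomial of degree $d\geq2$ in one variable grows like $\exp(cd^n)$. In two variables an orbit may be slowed down at each passage near an indeterminacy point, and many speeds can coexist. They have been determined for special classes of maps, where the orbits near infinity can be coded by symbols. This paper describes them for all proper polynomial maps of $\cd$.\\

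We first fix the vocabulary. For such a map $f$, let $\la_1=\lim(\deg f^n)^{1/n}$, and let $\la_2\leq\la_1^2$ be the topological degree. The {\sl lower} and {\sl upper escape rates} of $p\in\cd$ are given by
$$\log\underline\ell(p)=\liminf\frac1n\log^+\log^+\norm{f^n(p)},\qquad
\log\overline\ell(p)=\limsup\frac1n\log^+\log^+\norm{f^n(p)}.$$
If they agree, their value is the {\sl escape rate} $\ell(p)$. A point {\sl escapes} if $f^n(p)\to\infty$. Infinity is {\sl attracting} if $\norm{f(p)}\geq c\norm p$ for some $c>1$ and all large $p$. By a {\sl Green current} we mean any $T=dd^cG$, where $G\not\equiv0$ is a nonnegative psh function of logarithmic growth with $G\circ f=\la_1G$. This includes Sibony's current \cite{sib} when $f$ is algebraically stable on $\pd$.

The semi-regular maps of Dinh and Sibony \cite{ds2} have finitely many rates. Dinh, Dujardin and Sibony \cite{dds} found the first maps with a continuum of them. Their hypotheses are the following:
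\begin{itemize}
\item[(a)] infinity is attracting;
\item[(b)] the line at infinity $L_\infty$ is contracted to a point which is not indeterminate;
\item[(c)] each indeterminacy point $I_i$ has a local exponent $\ell_i$, that is, $\norm{f(p)}\asymp\norm p^{\ell_i}$ when $p$ is near $I_i$ and $f(p)$ is away from the image of $L_\infty$.
\end{itemize}
They prove that the set of rates is $[\min\ell_i,\max\ell_i]\cup\set d$, where $d=\deg f$. They also prove that $\norm T$-almost every escaping point has rate $\prod\ell_i^{d_i/d}$, where $d_i$ is the multiplicity of $I_i$. Vigny \cite{vig} obtained an interval of rates and a mean rate for a class of maps which do not contract $L_\infty$. His hypotheses include (a), a version of (c), and hyperbolicity of $f|_{L_\infty}$ with the indeterminacy points in its Fatou set. For arbitrary maps with $\la_2<\la_1$, Favre and Jonsson \cite[Theorem D]{fj2} showed that a rate is either $\la_1$ or at most $\la_2$.

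Our main result removes (a), (b) and (c) from the first conclusion of \cite{dds}. It removes (b) and (c) from the second, and also (a) when the expected rate is larger than 1.

\begin{theo}\label{thm_main}
Let $f$ be a proper polynomial map of $\cd$ with $\la_1>1$. There are numbers
$$0<\ell_-\leq\ell_*\leq\la_2/\la_1\leq\ell_+\leq\la_1$$
with the following properties.
\begin{enumerate}[\em i.]
\item If the orbit of $p$ is unbounded, then either $\ell(p)=\la_1$ or
$$\ell_-\leq\underline\ell(p)\leq\overline\ell(p)\leq\max(1,\ell_+).$$
Every number larger than $1$ in $[\ell_-,\ell_+]\cup\set{\la_1}$ is an escape rate. If infinity is attracting, the set of rates of escaping points is exactly $[\ell_-,\ell_+]\cup\set{\la_1}$.
\item Assume that infinity is attracting or that $\ell_*>1$, and let $T$ be a Green current. Then the escaping points form a set of positive $\norm T$-measure, and for almost every one of them $\ell(p)$ exists and equals $\ell_*$.
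\item Let $\gamma$ run over the branches at infinity of $f^{-n}(L)$, where $L$ is a generic line. Let $d_\gamma$ be the intersection multiplicity of $\gamma$ with $L_\infty$, and let $\norm{f^n(p)}\asymp\norm p^{\ell_\gamma}$ along $\gamma$. Then
$$\log\ell_*=\lim_{n\to\infty}\frac1n\sum_\gamma\frac{d_\gamma}{\deg f^n}\log\ell_\gamma .$$
Moreover $\ell_-$ is the asymptotic \L ojasiewicz exponent of \cite{ds2}:
$$\ell_-=\lim_{n\to\infty}\Big(\liminf_{p\to\infty}\frac{\log\norm{f^n(p)}}{\log\norm p}\Big)^{1/n}.$$
\end{enumerate}
\end{theo}

New behavior appears as soon as (c) is dropped. The exponents $\ell_i$ of \cite{dds} are rational, whereas the map $((z^5+w)(z-w),zw^3)$, which satisfies (a) and (b), has the set of rates $[2\sqrt2,4]\cup\set6$.\\

We replace symbolic dynamics by a transfer operator on the compactification of $\cd$ by the valuative tree at infinity. The tree and its dynamics are due to Favre and Jonsson \cite{fj1,fj2}, and we rely on the spectral theorem of Boucksom, Favre and Jonsson \cite{bfj}. Compactifications of this kind go back to Morgan and Shalen \cite{ms}; see Poineau \cite{poi} for a general construction, and Favre \cite{fav} for their use in degenerating families. Dujardin, Favre and Ruggiero \cite{dfr} have used an invariant measure on a similar tree to describe a class of superattracting germs, for which there are two rates.

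The main difficulty is that a complex orbit is only a pseudo-orbit of the tree dynamics, with no estimate on the error. We realize prescribed rates by going backward, choosing the preimage according to the distance to infinity. For the Green current we push psh functions forward, as in \cite{ds1}, and turn pointwise bounds for the transfer operator into bounds on mass by Stokes' formula.

In \S\ref{sec_op} we construct the operator and state Theorem \ref{thm_tree}, which collects what we need about the tree. Section \ref{sec_picture} deduces Theorem \ref{thm_main} from it and gives examples. Theorem \ref{thm_tree} is proved in \S\ref{sec_conv}, and \S\ref{sec_misc} contains some consequences and questions.

\section{Valuations and the transfer operator}\label{sec_op}

Throughout, $f$ is proper, hence finite, and $\la=\la_1>1$. We put
$$u(p)=1+\tfrac12\log(1+\norm p^2),\qquad \phi=\frac{u\circ f}{u},\qquad
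\phi_n=\frac{u\circ f^n}{u}=\prod_{j<n}\phi\circ f^j .$$
The coordinates are integral over the ring generated by the components of $f$, so there is a constant $A$ with $\abs{\log\phi}\leq A$. The escape rates of $p$ are the lower and upper limits of $\phi_n(p)^{1/n}$.\\

The following facts are taken from \cite[Appendix A]{fj1} and \cite[\S1 and Appendix A]{fj2}. Let $\cV$ be the set of valuations $\nu:\mathbb C[z,w]\to(-\infty,+\infty]$, trivial on $\mathbb C^*$, with $\min(\nu(z),\nu(w))=-1$. It is compact for pointwise convergence. It is a tree with root $o=-\deg$, and $\mu\wedge\nu$ denotes the infimum of two points. Divisorial valuations are dense in $\cV$ and in every nontrivial segment. The {\sl skewness} $\alpha:\cV\to[-\infty,1]$ restricts to a decreasing homeomorphism from each segment $[o,\nu]$ onto $[\alpha(\nu),1]$. The function
$$Z_\nu(\mu)=Z_\mu(\nu)=\alpha(\mu\wedge\nu)\in[-\infty,1]$$
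is continuous in each variable, and $Z_o=1$.

For $b<\nu$, the set $U=\set{\mu:\mu\wedge\nu>b}$ is open and connected. We call it a {\sl disk} with boundary $b$. Then
\begin{equation}\label{eq_disk}
Z_y\text{ is constant on }U\cup\set b\text{ whenever }y\notin U.
\end{equation}
A {\sl finite tree} $\Gamma$ is a finite union of segments $[o,\nu]$ with $\alpha(\nu)>-\infty$. Let $\cA_\Gamma$ be the algebra of continuous functions which factor through the retraction onto $\Gamma$; they are locally constant off $\Gamma$. The $Z_\nu$ with $\nu\in\Gamma$ span those which are piecewise affine in $\alpha$. Hence $\cA_\Gamma$ is the closed span of the $Z_\nu$ with $\nu\in\Gamma$ divisorial. The union of the $\cA_\Gamma$ is dense in $C(\cV)$, by the Stone--Weierstrass theorem.

Let $X$ be obtained from $\pd$ by blowing up points at infinity. The components of $X\setminus\cd$ form a basis of $\mathrm{Pic}(X)$. For a divisor $D$ at infinity, $\mu(D)$ denotes the value of $\mu\in\cV$ on a local equation of $D$ at the center of $\mu$. If $\nu$ corresponds to a component of $X\setminus\cd$, there is a unique $\mathbb Q$-divisor $D_\nu$ at infinity with $D_\nu\cdot D=\nu(D)$ for all such $D$. It satisfies $\mu(D_\nu)=Z_\nu(\mu)$ for all $\mu\in\cV$.\\

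Embed $\cd$ in $(\cd\cup\set\infty)\times[-\infty,\infty]^{\mathbb C[z,w]}$ by $p\mapsto\big(p,(\log\abs{Q(p)}/u(p))_Q\big)$, and let $\cX$ be the closure of the image. A point of $\cX$ above $\infty$ has the form $(-\nu(Q))_Q$ with $\nu\in\cV$. Every divisorial $\nu$ occurs: given finitely many polynomials, let $p$ tend to a general point of the divisor. So $\cX=\cd\sqcup\cV$ is a compact space in which $\cd$ is dense. Any neighborhood of $\cV$ contains a set $\set{u\geq r}$.

The function $\phi$ and the map $f=(f_1,f_2)$ extend continuously to $\cX$, by
$$\phi(\nu)=-\min(\nu(f_1),\nu(f_2)),\qquad (f\nu)(Q)=\nu(Q\circ f)/\phi(\nu).$$
These are $d(f,\nu)$ and $f_\bullet\nu$ in \cite{fj2}. The image of a divisorial valuation is divisorial, and $\phi_n\leq\phi_n(o)=\deg f^n$ on $\cV$. For a function $\psi$ on $\cd$, write $f_*\psi(q)=\sum_{f(p)=q}\psi(p)$, with multiplicities, and
$$\Lambda\psi=\la^{-1}f_*\psi,\qquad \el\psi=\Lambda(u\psi)/u .$$

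\begin{prop}\label{prop_op}
The operator $\el$ preserves $C(\cX)$. The points of each fiber of $f:\cX\to\cX$ carry positive integer multiplicities with sum $\la_2$, for which the fiber varies continuously, and
\begin{equation}\label{eq_L}
\el^n\psi(x)=\la^{-n}\sum_{f^ny=x}\frac{\psi(y)}{\phi_n(y)} .
\end{equation}
For $\nu\in\cV$ one has $\el^nZ_\nu=\la^{-n}\phi_n(\nu)Z_{f^n\nu}$ on $\cV$. Equivalently,
\begin{equation}\label{eq_key}
\sum_{f^ny=x}\frac{Z_y}{\phi_n(y)}=\phi_n\cdot(Z_x\circ f^n)\qquad\text{for }x\in\cV.
\end{equation}
\end{prop}

\begin{proof}
For a divisor $D$ at infinity in $X$, let $G_D$ be a continuous function on $\cd$ such that $G_D+\log\abs\zeta$ is locally bounded on $X$ for local equations $\zeta$ of $D$. Then $G_D/u$ extends continuously to $\cX$, with value $\mu(D)$ at $\mu\in\cV$. Indeed, by linearity we may assume that $D$ is very ample. A basis of its sections then consists of polynomials $Q_i$, and we have $G_D=\log\max\abs{Q_i}+O(1)$ and $\mu(D)=-\min\mu(Q_i)$.

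Let $\nu$ correspond to a component of $X\setminus\cd$. As in \cite[\S2]{bfj}, choose a model $X'$ in which the images of all these components appear as curves. Let $F:Y\to X'$ be the normalization of $X'$ in the field extension defined by $f$. It is finite, and $F^{-1}(\cd)=\cd$. The birational map $X\dashrightarrow Y$ contracts no curve, so its inverse $\pi$ is a morphism by Zariski's main theorem. For $D'$ at infinity in $X'$,
$$F_*\pi^*D_\nu\cdot D'=D_\nu\cdot\pi_*F^*D'=\phi(\nu)\,(f\nu)(D').$$
Thus $F_*\pi^*D_\nu=\phi(\nu)D_{f\nu}$. Taking norms of local equations, we get $f_*G_{D_\nu}=\phi(\nu)G_{D_{f\nu}}+O(1)$.

So $\el(G_{D_\nu}/u)$ belongs to $C(\cX)$ and equals $\la^{-1}\phi(\nu)Z_{f\nu}$ on $\cV$. The operator $\el$ is bounded for the uniform norm and preserves the continuous functions vanishing at infinity. These functions and the $G_{D_\nu}/u$ span a dense subspace of $C(\cX)$, so $\el$ preserves $C(\cX)$. The same is then true of $f_*=\la\el(\phi\,\cdot)$.

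For $x\in\cX$, the measure $\psi\mapsto f_*\psi(x)$ is a limit of sums of $\la_2$ Dirac masses, hence is such a sum. By continuity its atoms lie in $f^{-1}(x)$. Every point of $f^{-1}(x)$ is an atom, since the inequality $(f_*\psi)\circ f\geq\psi$, for $\psi\geq0$, extends from $\cd$ to $\cX$. This gives the multiplicities and (\ref{eq_L}). Finally, we have proved (\ref{eq_key}) at divisorial points for $n=1$, hence for all $n$, and both sides are continuous with values in $[-\infty,\infty)$.
\end{proof}

We use (\ref{eq_L}) to define $\el$ on discontinuous functions too. Note that $\el(\psi\cdot(\psi'\circ f))=\psi'\el\psi$. We denote by $\Sigma_n(x)$ the unordered list of the $\la_2^n$ numbers $\phi_n(y)$, where $f^ny=x$. It depends continuously on $x\in\cX$. The next statement is proved in \S\ref{sec_conv}.

\begin{thm}\label{thm_tree}
Assume $\la_2<\la^2$. There exist numbers $0<\ell_-\leq\ell_*=e^\chi\leq\la_2/\la\leq\ell_+\leq\la$, a function $h\in C(\cV)$ and a number $\delta<h(o)$ such that, with $W=\set{h\geq\delta}$, the following holds.
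\begin{enumerate}[\em i.]
\item One has $f^{-1}(W)\subset\set{h>\delta}$, and
$$\ell_-=\lim\Big(\max_{x\in W}\min\Sigma_n(x)\Big)^{1/n},\qquad
\ell_+=\lim\Big(\min_{x\in W}\max\Sigma_n(x)\Big)^{1/n}.$$
For some iterated preimage $x$ of $o$, $(\min\Sigma_n(x))^{1/n}\to\ell_-$ and $(\max\Sigma_n(x))^{1/n}\to\ell_+$.
\item There is a Borel set $\cK=f^{-1}(\cK)\subset\cV\setminus\set o$ such that $\phi_n^{1/n}\to\la$ on $\cV\setminus\cK$, and $\lim\phi_n^{1/n}\in[\ell_-,\ell_+]$ almost everywhere on $\cK$ for every invariant Radon probability measure.
\item If $\ell_+<\la$, there are $n\geq1$ and $1<a<\la^n$ such that every $\nu\in\cV$ with $\phi_n(\nu)\geq a$ satisfies $\nu\notin\cK$ and $\phi_n(f^n\nu)>a$.
\item On $W$, $\el^n(\log\phi_n)/(n\el^n1)\to\chi$. For every $\eta>0$ there are $t>0$ and an integer $\tau\geq1$ such that, for both signs,
\begin{equation}\label{eq_pressure}
\el^\tau(\phi_\tau^{\pm t})<e^{\tau t(\pm\chi+\eta)}\quad\text{on }\cV.
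\end{equation}
\end{enumerate}
\end{thm}

\section{The picture near infinity}\label{sec_picture}

We begin with the case $\la_2=\la^2$ of Theorem \ref{thm_main}. By \cite[Theorem C]{fj2} there are two possibilities. In the first, $f$ is conjugate to a skew product $(P(z),Q(z)w^\la+O_z(w^{\la-1}))$ with $Q$ nonconstant, and such a map is not proper. In the second, $f$ extends to an endomorphism of a projective compactification of $\cd$ with quotient singularities.

This endomorphism is finite, and it permutes the components $E_i$ of the boundary because $f$ is proper. So $(f^k)^*E_i=a_iE_i$ for some $k$ and all $i$. We have $a_i^n\leq\deg f^{kn}$, hence $a_i\leq\la^k$. Each $E_i$ has nonzero intersection with some $E_j$, since an ample divisor is equivalent to a combination of the $E_j$. Then $a_ia_j=\la_2^k=\la^{2k}$, and so $a_i=\la^k$. For $D=\sum E_i$ we get $G_D\circ f^k=\la^kG_D+O(1)$, and $G_D\asymp u$ near infinity. Therefore $\phi_n\asymp\la^n$, uniformly in $n$, on a neighborhood of infinity. As the support of a Green current is unbounded, Theorem \ref{thm_main} holds with $\ell_\pm=\ell_*=\la$.

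From now on $\la_2<\la^2$, and the constants are those of Theorem \ref{thm_tree}. If infinity is attracting, then $\phi\geq1$ on $\cV$, so $\ell_-\geq1$ and $\chi\geq0$.

\subsection{The interval of speeds}

Item i.\ of Theorem \ref{thm_main} follows from the next two propositions.

\begin{prop}\label{prop_confine}
If the orbit of $p$ is unbounded, then $\ell(p)=\la$ or $\ell_-\leq\underline\ell(p)\leq\overline\ell(p)\leq\max(1,\ell_+)$. If $\ell_+<\la$, some point has rate $\la$.
\end{prop}

\begin{proof}
Let $\cY$ be the intersection of $\cV$ with the closure of the orbit. It is nonempty, compact and forward invariant. Put $\ell'=\lim(\min_\cY\phi_n)^{1/n}$ and $\ell''=\lim(\max_\cY\phi_n)^{1/n}$. Given $\e>0$, there is $N$ with
$$(\ell'e^{-\e})^N<\phi_N<(\ell''e^\e)^N$$
on $\cY$. By compactness this also holds at all points of the orbit where $u\geq r$, for some $r$. Along the orbit we thus have $u\circ f^N\leq\max((\ell''e^\e)^Nu,\,e^{AN}r)$. If $\ell'e^{-\e}>1$, the lower bound can be iterated from any point of the orbit with $u\geq r$. Hence
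$$\ell'\leq\underline\ell(p)\leq\overline\ell(p)\leq\max(1,\ell'').$$

Take a cluster value of the empirical measures of orbit segments which minimize, or maximize, $\phi_n$ on $\cY$. This shows that $\log\ell'$ and $\log\ell''$ are integrals of $\log\phi$ against invariant probability measures on $\cY$. By Birkhoff's theorem and Theorem \ref{thm_tree}.ii, we have $\ell_-\leq\ell'\leq\ell''\leq\la$. Moreover $\ell''\leq\ell_+$ if $\cY\subset\cK$, and $\ell'=\la$ if $\cY\cap\cK=\emptyset$. This finishes the proof if $\ell_+=\la$.

Assume $\ell_+<\la$, and take $n$ and $a$ from Theorem \ref{thm_tree}.iii. The compact set $\set{\phi_n\geq a,\ \phi_n\circ f^n\leq a}$ misses $\cV$. So for large $r$ the set
$$\cN=\set{q\in\cd:\ u(q)\geq r,\ \phi_n(q)\geq a}$$
satisfies $f^n(\cN)\subset\cN$. Its closure misses $\cK$. An orbit entering $\cN$ is therefore unbounded with $\cY\cap\cK=\emptyset$, and has rate $\la$. Since $a<\la^n$, every $\nu\in\cV\setminus\cK$ has an iterate at which $\phi_n>a$. Consequently the orbit of $p$ enters $\cN$ unless $\cY\subset\cK$. Taking $\nu=o$ and using the density of $\cd$, we also see that $\cN\neq\emptyset$.
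\end{proof}

\begin{prop}\label{prop_realize}
Let $\ell\in[\ell_-,\ell_+]$. If $\ell>1$, or if infinity is attracting, then some escaping point has rate $\ell$.
\end{prop}

\begin{proof}
We claim that for every $\e>0$ there is $N$ such that each $x\in W$ has a preimage $y\in f^{-N}(x)$ with $\abs{\log\phi_N(y)-N\log\ell}<2\e N$. By Theorem \ref{thm_tree}.i there is $n$ with $\min\Sigma_n\leq(\ell e^\e)^n$ and $\max\Sigma_n\geq(\ell e^{-\e})^n$ on $W$. Starting from $y_0=x$, we choose $y_{k+1}\in f^{-n}(y_k)\subset W$ according to the sign of $\Delta_k=\log\phi_{kn}(y_k)-kn\log\ell$. If $\Delta_k\geq0$ we minimize $\phi_n(y_{k+1})$, and otherwise we maximize it. Then $\abs{\Delta_{k+1}}\leq\max(\abs{\Delta_k}+\e n,2An)$, so $\abs{\Delta_k}\leq2An+k\e n$. The claim follows with $N=kn$ and $k$ large.

Extend $h$ continuously to $\cX$, and let $\cW=\set{h\geq\delta}\cap\cd$. This set is unbounded since $h(o)>\delta$. Fix positive $\e_j\to0$, with $\e_j\leq\frac12\log\ell$ if $\ell>1$. By the claim, the inclusion $f^{-1}(W)\subset\set{h>\delta}$, the continuity of fibers and compactness, there are $N_j$ and $R_j$ with the following property. Every $q\in\cW$ with $u(q)\geq R_j$ has a preimage $p\in\cW$ under $f^{N_j}$ such that
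\begin{equation}\label{eq_step}
\abs{\log\phi_{N_j}(p)-N_j\log\ell}\leq\e_jN_j,\qquad j\leq u(p)\leq u(q)-c_0 .
\end{equation}
Here $c_0>0$ is independent of $j$. The last inequality comes from $\phi_{N_j}(p)\geq\sqrt\ell$ if $\ell>1$, and from the attracting hypothesis otherwise. We may assume that $(R_j)$ increases and that $\log R_j\geq jN_j$.

Start from a point of $\cW$ and go backward, making a step (\ref{eq_step}) of type $j$ when $R_j\leq u<R_{j+1}$, until $u<R_1$. Read forward, this is a chain $p_0,p_1,\dots$ with
$$u(p_0)\leq R_1,\qquad p_i=f^{N_{j_i}}(p_{i-1}),\qquad R_{j_i}\leq u(p_i)\leq R_{j_i+1}.$$
Since $j_i\leq u(p_{i-1})$, induction shows that $j_i$ and $p_i$ are bounded in terms of $i$ only. Let the starting point tend to infinity. The length of the chain then tends to infinity, and a diagonal extraction gives an infinite chain satisfying the same closed conditions.

Write $p_i=f^{n_i}(p_0)$. We have $u(p_i)\geq ic_0$, so $j_i\to\infty$, and (\ref{eq_step}) gives $\phi_{n_i}(p_0)^{1/n_i}\to\ell$. Finally
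$$j_i(n_i-n_{i-1})\leq\log u(p_i)\leq An_i+\log R_1,$$
so $n_i-n_{i-1}=o(n_i)$ and $\ell(p_0)=\ell$. Under either hypothesis, $p_0$ escapes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}.iii]
The lower limit in the formula for $\ell_-$ is $\min_\cV\phi_n$. The argument with invariant measures in Proposition \ref{prop_confine}, applied to $\cV$, gives $\lim(\min_\cV\phi_n)^{1/n}\geq\ell_-$. The reverse inequality follows from Theorem \ref{thm_tree}.i.

As $q\to\infty$ along $L$, it converges in $\cX$ to a valuation $\nu_L$, and it has $d_\gamma\ell_\gamma$ preimages on $\gamma$. So $\Sigma_n(\nu_L)$ consists of the $\ell_\gamma$, each repeated $d_\gamma\ell_\gamma$ times. Resolving the indeterminacies of $f^n$ shows that this list is independent of the generic line $L$. It equals $\Sigma_n(o)$, because $\nu_L\to o$ along any sequence of lines with distinct directions. Now apply Theorem \ref{thm_tree}.iv at $o$.
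\end{proof}

\subsection{The generic speed for a Green current}

We prove Theorem \ref{thm_main}.ii. Either $\chi>0$, or $\chi=0$ and infinity is attracting.

The current $T$ has locally bounded potential, so it charges no curve. Since $f^*T=\la T$, a change of variables off the critical set gives
\begin{equation}\label{eq_change}
\int\psi\,T\wedge(f^n)^*\beta=\int(\Lambda^n\psi)\,T\wedge\beta
\end{equation}
for smooth $(1,1)$-forms $\beta$ and Borel functions $\psi$, whenever the integrals make sense. In particular, preimages of $\norm T$-null sets are null. If $v$ is continuous and psh, so is $\Lambda v$. The positive measure $T\wedge dd^cv$ is defined by $\int\Psi\,T\wedge dd^cv=\int v\,T\wedge dd^c\Psi$ for test functions $\Psi$, and (\ref{eq_change}) yields
\begin{equation}\label{eq_push}
f^n_*(T\wedge dd^cv)=T\wedge dd^c\Lambda^nv .
\end{equation}

The measure $\sigma=T\wedge dd^cu$ has the same null sets as $\norm T$, and has finite mass $M>0$. Put
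$$s=\log u,\qquad s_n=s\circ f^n,\qquad \beta=\frac{dd^cu}u+ds\wedge d^cs,\qquad m_n=u\,T\wedge(f^n)^*\beta .$$
Then $-\beta\leq dd^cs\leq\beta$. For a smooth compactly supported $\psi\geq0$ on $\mathbb R$, Stokes' formula gives $\int\psi(u)\,T\wedge du\wedge d^cu=\int\big(\int_u^\infty\psi\big)d\sigma\leq M\int_1^\infty\psi$. Since $m_0=\sigma+u^{-1}T\wedge du\wedge d^cu$, we obtain
\begin{equation}\label{eq_mass}
m_0(\set{s\leq a})\leq M(1+a)\qquad(a\geq0).
\end{equation}

Fix $\eta>0$, with $3\eta<\chi$ if $\chi>0$. Take $t$ and $\tau$ from Theorem \ref{thm_tree}.iv, and $r_0\geq2$ such that (\ref{eq_pressure}) holds on $\set{u\geq r_0}$. For numbers $r'\leq R$ to be chosen, let
$$\cE_k=\set{p:\ u(f^{j\tau}p)>r'\text{ for }0\leq j\leq k},\qquad \cE=\bigcap\cE_k,\qquad \sigma_0=T\wedge dd^cv_0 .$$
Here $v_0=\xi(u)$, where $\xi$ is smooth and convex, vanishes on $(-\infty,R]$, has positive derivative on $(R,\infty)$, and has derivative 1 near $+\infty$. The measure $\sigma_0$ has mass $M$ and is equivalent to the restriction of $\norm T$ to $\set{u>R}$.

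\begin{lem}\label{lem_potentials}
For $r'$ large and any $R\geq r'$, there are continuous psh functions $v_k$ and a constant $C$ such that, for all $k$,
$$f^{k\tau}_*(\one_{\cE_k}\sigma_0)\leq T\wedge dd^cv_k,\qquad 0\leq v_k\leq Cu .$$
If $\chi>0$, one also has $v_k\leq R^{-t}\theta^ku^{1+t}$, where $\theta=e^{-\tau t(\chi-2\eta)}<1$.
\end{lem}

\begin{proof}
Let $C_0=\sup_{n\geq0}\la^{-n}\deg f^n$, which is finite by \cite{bfj}. On $\cV$ we have $\el^n1=\la^{-n}(\deg f^n)Z_{f^no}\leq C_0$, so $\limsup_{p\to\infty}\Lambda^nu/u\leq C_0$. Also, a psh function $v$ which vanishes on the unit ball and has $\limsup_{p\to\infty}v/u\leq C$ satisfies $v\leq Cu$. This is the maximum principle on lines through the origin.

If $\chi=0$, infinity is attracting. Take $r'$ so large that $\set{u>r'}$ is forward invariant and consists of escaping points. Then $v_k=\Lambda^{k\tau}v_0$ vanishes on $\set{u\leq r'}$, and (\ref{eq_push}) and the preceding remarks give the lemma.

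Assume $\chi>0$. Put $\theta_0=e^{-\tau t(\chi-\eta)}$, $\e=\theta-\theta_0>0$, $K_k=R^{-t}\theta^k$ and $r=e^{A\tau}r_0$. Choose $r'$ with $\e(r'-r)\geq r^{1+t}$, and define
$$v_{k+1}=\max\big(\Lambda^\tau v_k+\e K_k(u-r'),\,0\big).$$
We check by induction that $v_k=0$ on $\set{u\leq r}$ and $v_k\leq K_ku^{1+t}$. This is clear for $k=0$. If it holds for $k$, then $\Lambda^\tau v_k$ vanishes on $\set{u\leq r_0}$. Elsewhere $\Lambda^\tau(u^{1+t})=u^{1+t}\el^\tau(\phi_\tau^{-t})\leq\theta_0u^{1+t}$. So $\Lambda^\tau v_k\leq\theta_0K_ku^{1+t}$ everywhere, which gives both properties for $k+1$.

Next, $v_{k+1}\leq\Lambda^\tau v_k+\e K_ku$. Iterating, we get $\limsup_{p\to\infty} v_k/u\leq C_0(1+\e\sum K_j)=:C$, hence $v_k\leq Cu$. Finally $dd^cv_{k+1}\geq dd^c\Lambda^\tau v_k$ on $\set{u>r'}$, so the inequality of measures follows from (\ref{eq_push}) by induction.
\end{proof}

\begin{lem}\label{lem_lower}
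For $\sigma_0$-almost every $p\in\cE$, the point $p$ escapes and $\log\underline\ell(p)\geq\chi-3\eta$. If $R$ is large, $\sigma_0(\cE)>0$.
\end{lem}

\begin{proof}
This is clear if $\chi=0$, so assume $\chi>0$. Fix a smooth $\zeta\geq0$, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. For $a\geq0$ we have $dd^c\zeta(s-a)\leq C\one_{\set{s\leq a+1}}\beta$. Lemma \ref{lem_potentials} and (\ref{eq_mass}) give
$$\sigma_0(\cE_k\cap\set{s_{k\tau}\leq a})\leq\int v_k\,T\wedge dd^c\zeta(s-a)\leq C'R^{-t}\theta^ke^{ta}(2+a),$$
with $C'$ independent of $k$, $a$ and $R$. For $a=k\tau(\chi-3\eta)$ this is summable in $k$, and the Borel--Cantelli lemma proves the first assertion. For $a=\log r'+A\tau$ it bounds $\sigma_0(\cE_k\setminus\cE_{k+1})$. Hence $\sigma_0(\cE)\geq M-O(R^{-t})$.
\end{proof}

To bound the rate from above we look at long segments of orbits which stay near infinity. Fix $B\geq A+6$, and for $j=0,1,2$ let
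$$E_N^j=\set{s_N-s\geq(\chi+(2+j)\eta)N,\quad (A+1+j)N\leq s_N\leq(B-j)N}.$$
These are compact subsets of $\set{N\leq s\leq(A+B)N}$.

\begin{lem}\label{lem_upper}
There is a constant $C$ such that, for all large multiples $N$ of $\tau$ and all continuous psh functions $0\leq v\leq u$,
$$(T\wedge dd^cv)(E_N^2)\leq C\big(\sigma(E_N^0)+e^{-Nt\eta/2}\big).$$
\end{lem}

\begin{proof}
If $s(q)\geq(A+1)N$, all preimages of $q$ of order at most $N$ lie in $\set{s\geq N}\subset\set{u\geq r_0}$. Iterating (\ref{eq_pressure}) gives $\el^N(\phi_N^t)(q)\leq e^{Nt(\chi+\eta)}$. Hence $\el^N\one_{E_N^0}\leq e^{-Nt\eta}\one_{\set{s\leq BN}}$. By (\ref{eq_change}) and (\ref{eq_mass}),
\begin{equation}\label{eq_mN}
m_N(E_N^0)=\int\el^N\one_{E_N^0}\,dm_0\leq CNe^{-Nt\eta},\qquad m_0(E_N^0)\leq CN .
\end{equation}

We now improve the second bound on the smaller set $E_N^1$. Let $\kappa\geq0$ be smooth, supported in $[A+1,B]$ and equal to 1 on $[A+2,B-1]$. Let $\vartheta$ be smooth and nondecreasing, zero on $(-\infty,\chi+2\eta]$, with $\vartheta'=1$ on $[\chi+3\eta,\infty)$. The function $\Psi_1=\kappa(s_N/N)\,\vartheta((s_N-s)/N)$ is supported in $E_N^0$. It is bounded independently of $N$, because $\abs{s_N-s}\leq AN$. Stokes' formula $\int T\wedge d\Psi_1\wedge d^cu=-\int\Psi_1d\sigma$ reads
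$$\int\kappa\vartheta'\,u\,T\wedge ds\wedge d^cs=N\int\Psi_1\,d\sigma+\int(\kappa'\vartheta+\kappa\vartheta')\,u\,T\wedge ds_N\wedge d^cs .$$
By the Cauchy--Schwarz inequality, the last term is at most $C\sqrt{m_0(E_N^0)m_N(E_N^0)}$. Since $\kappa\vartheta'\geq\one_{E_N^1}$, we obtain
\begin{equation}\label{eq_m0}
m_0(E_N^1)\leq CN\big(\sigma(E_N^0)+e^{-Nt\eta/2}\big).
\end{equation}

Finally let $\Psi_2$ be a fixed smooth function of $(s/N,s_N/N)$, with $\one_{E_N^2}\leq\Psi_2\leq\one_{E_N^1}$. The chain rule gives $dd^c\Psi_2\leq CN^{-1}\one_{E_N^1}(\beta+(f^N)^*\beta)$. Therefore
$$(T\wedge dd^cv)(E_N^2)\leq\int v\,T\wedge dd^c\Psi_2\leq\frac CN(m_0+m_N)(E_N^1),$$
and we conclude with (\ref{eq_mN}) and (\ref{eq_m0}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}.ii]
Put $\e=\eta/(A+3)$ and $B=A(1+2/\e)+6$. Choose multiples $n_k$ of $\tau$ such that $N_k=n_{k+1}-n_k$ lies in $[\e n_k/2,\e n_k]$, with $n_0$ large. The $N_k$ grow geometrically, so the sets $E^0_{N_k}$ have bounded overlap and $\sum\sigma(E^0_{N_k})<\infty$. By Lemmas \ref{lem_potentials} and \ref{lem_upper},
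$$\sum_k\sigma_0\big(\cE\cap f^{-n_k}(E^2_{N_k})\big)<\infty .$$
So for $\sigma_0$-almost every $p\in\cE$ and all large $k$, $f^{n_k}(p)\notin E^2_{N_k}$. We also have $s_{n_{k+1}}(p)\leq s(p)+An_{k+1}\leq(B-2)N_k$ for large $k$. Hence
$$s_{n_{k+1}}(p)<(A+3)N_k\leq\eta n_k\qquad\text{or}\qquad s_{n_{k+1}}(p)-s_{n_k}(p)<(\chi+4\eta)N_k .$$
As $\chi\geq0$, the sequence $s_{n_k}(p)-(\chi+4\eta)n_k$ is bounded above. Between the times $n_k$ and $n_{k+1}$, $s_n(p)$ increases by at most $AN_k\leq\eta n_k$. Together with Lemma \ref{lem_lower}, this gives
$$\chi-3\eta\leq\log\underline\ell(p)\leq\log\overline\ell(p)\leq\chi+5\eta$$
for $\norm T$-almost every $p\in\cE\cap\set{u>R}$.

Every escaping point has an iterate in $\cE\cap\set{u>R}$, and preimages of null sets are null. So these bounds hold for almost every escaping point. Let $\eta\to0$ along a sequence. The escaping set has positive measure by Lemma \ref{lem_lower}.
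\end{proof}

\subsection{Examples}

By items i.\ and iv.\ of Theorem \ref{thm_tree}, the constants can be computed in any set $D\subset\cV$ with $o\in D$ and $f^{-1}(D)\subset D$. If $\Sigma_1$ is constant on $D$, then $\ell_-$ and $\ell_+$ are its extreme values, and $\ell_*$ is its geometric mean with weights proportional to $1/\phi$. This is what happens under (a), (b) and (c), where $D$ consists of $o$ and the valuations centered at indeterminacy points. One recovers the values of \cite{dds}.

\begin{example}[Arbitrary dynamics on $L_\infty$]
Let $f=SF+R$ have degree $d=k+e\geq3$. Here $F$ is a homogeneous lift of a rational map $f_\infty$ of degree $e\geq1$, and $S$ is a homogeneous polynomial of degree $k\geq1$ whose zeros are simple and form a set $I\subset L_\infty$. The map $R$ has degree $d-1$, and its leading part is not collinear with $F$ at the points of $I$. Assume that $O=\bigcup_{n\geq1}f_\infty^n(I)$ is disjoint from $I$.

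Near infinity $\norm{f(p)}\asymp\norm p^e(\abs{S(p)}+\norm p^{k-1})$, so $d-1\leq\phi\leq d$ on $\cV$. If both inequalities are strict at $\nu$, then $\nu$ is centered in $I$ and $f\nu$ is centered in $f_\infty(I)$. Let $D$ be the set of valuations whose center is not a point of $O$. It is connected and backward invariant, and $\Sigma_1$ has its entries in $\set{d-1,d}$ on $D$, so it is constant there. The preimage of a generic line has $e$ branches with exponent $d$ and $k$ branches with exponent $d-1$, all transverse to $L_\infty$. So the set of rates is $[d-1,d]$ and $\ell_*=d^{e/d}(d-1)^{k/d}$. The map $f_\infty$ need not be hyperbolic as in \cite{vig}; it may be a Latt\`es map.
\end{example}

\begin{example}[An irrational endpoint]
Let $f(z,w)=((z^5+w)(z-w),zw^3)$. It satisfies (b), so $\la=6$. If $f(z,w)=(a,b)$, then
$$w^{20}+aw^{18}-bw^{16}+b^5w^4-b^6=0,\qquad z^6-wz^5+wz-w^2-a=0 .$$
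Hence $\norm p=O(\norm{f(p)}^{1/2})$ at infinity, (a) holds, and $\la_2=20$. Put
$$D_1=\set{\nu(w)=-1,\ \nu(z)\geq-1/2},\qquad D_2=\set{\nu(z)=\nu(w)=-1}\ni o .$$
Let $(a,b)$ tend to $x\in D_1\cup D_2$. The Newton polygon of the first equation, together with $z=b/w^3$, describes the preimages $y$ of $x$:
$$\begin{array}{c|c|c|c|c}
x\in&\text{number}&\lim(\log\abs z,\log\abs w)/\log\abs b&y\in&\phi(y)\\ \hline
D_1\cup D_2&4&(1/4,\,1/4)&D_2&4\\
D_1&16&(1/16,\,5/16)&D_1&16/5\\
D_2&14&(1/7,\,2/7)&D_1&7/2\\
D_2&2&(-1/2,\,1/2)&D_1&2
\end{array}$$
This is a graph with two vertices, whose simple cycles have geometric means $4$, $16/5$, $\sqrt{14}$ and $\sqrt8$. So the set of rates is $[2\sqrt2,4]\cup\set6$. With the weights $1/(6\phi)$, a preimage lies in $D_1$ with probability $5/6$, whichever vertex contains $x$. Hence
$$\ell_*=4^{1/6}\,(16/5)^{25/36}\,(7/2)^{1/9}\,2^{1/36}.$$
\end{example}

\begin{example}[Infinity is not attracting]
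Let $f(z,w)=((z^2-w)(z-w)^3,z^2+z-w)$. The equation $f(z,w)=(a,b)$ is equivalent to $(b-z)(b-z^2)^3=a$ and $w=z^2+z-b$. So $f$ is proper with $\la_2=7$, and $\la=5$ since (b) holds. When $(a,b)$ tends to a point of $D=\set{\nu(w)=-1}$, one preimage has $z\sim b$ and $w\sim b^2$, and the six others have $z^2\sim b$ and $w\sim z$. Thus $D$ is backward invariant and $\Sigma_1=(\frac12,2,2,2,2,2,2)$ on $D$. We get $\ell_-=1/2$ and $\ell_+=2$. The rates larger than 1 form the set $(1,2]\cup\set5$, and $\norm T$-almost every escaping point has rate $2^{1/5}$.
\end{example}

\section{Convergence theorems on the tree}\label{sec_conv}

We now prove Theorem \ref{thm_tree}. In this section all functions are defined on $\cV$, and $\la_2<\la^2$.

\subsection{The limit measure}

The spectral theorem of \cite{bfj}, in the form used in \cite[Proposition 2.3, proof of Theorem 2.4 and Appendix A]{fj2}, gives the following.

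\smallskip
{\it There is $\nu_*\in\cV$ with $\alpha(\nu_*)\geq0$, $f\nu_*=\nu_*$ and $\phi(\nu_*)=\la$. For divisorial $\nu$, the sequence $\la^{-n}\phi_n(\nu)$ has a finite limit, which is positive for $\nu=o$. When the limit is positive, the $L^2$ class of $f^n\nu$ converges to that of $\nu_*$, that is,
$$2\alpha(f^n\nu\wedge\nu_*)-\alpha(f^n\nu)-\alpha(\nu_*)\longrightarrow0 .$$}

The last quantity is the distance from $f^n\nu$ to $\nu_*$ in the parameter $\alpha$, and it dominates $\sup\abs{Z_{f^n\nu}-Z_{\nu_*}}$. We put $h=Z_{\nu_*}$. Then $h\geq0$, $h(o)=1$ and $\el h=h$. As before, $\norm{\el^n}\leq C_0=\sup_{n\geq0}\la^{-n}\deg f^n$.

The numbers $\el^nZ_\nu(o)=\la^{-n}\phi_n(\nu)$ converge for divisorial $\nu$. By density, $\el^n\psi(o)$ converges for every $\psi\in C(\cV)$. The limit is $\rho(\psi)$, where $\rho$ is a positive Radon measure with $\rho(\el\psi)=\rho(\psi)$. This identity extends to upper semicontinuous $\psi$, by taking infima of continuous functions. Define
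$$g(\nu)=\int Z_\nu\,d\rho,\qquad \cK=\set{g=0}.$$
(The function $g$ represents the eigenclass $\theta^*$ of \cite{bfj}, and $\rho$ is analogous to the measure of \cite{dfr}.) The function $g$ is nonincreasing and continuous on each segment $[o,\nu]$. It equals $\lim\la^{-n}\phi_n$ where $\alpha>-\infty$. So $0\leq g\leq g(o)\leq C_0$, $g(o)>0$, and $\rho(h)=g(\nu_*)=1$. Integrating $\el Z_\nu$ gives $\phi\cdot(g\circ f)=\la g$. Hence
\begin{equation}\label{eq_g}
C_0^{-1}\la^ng\leq\phi_n\leq C_0\la^n,\qquad g\circ f^n\geq g/C_0,\qquad \el g=(\la_2/\la^2)\,g .
\end{equation}
In particular $f^{-1}(\cK)=\cK$, and $\phi_n^{1/n}\to\la$ off $\cK$.

\begin{lem}\label{lem_sublevel}
For $0<c<g(o)$, the set $\set{g<c}$ is a disjoint union of countably many disks, and $g=c$ at their boundary points. The measure $\rho$ is carried by $\cK$.
\end{lem}

\begin{proof}
If $g(\nu)<c$, let $b$ be the last point of $[o,\nu]$ where $g\geq c$. Then $g(b)=c$, and the disk $U=\set{\mu:\mu\wedge\nu>b}$ lies in $\set{g<c}$ by monotonicity. These disks partition $\set{g<c}$. For $b'\in U$ of finite skewness, $Z_b-Z_{b'}$ is nonnegative and vanishes off $U$, and its integral is $c-g(b')>0$. So $\rho(U)>0$, and the disks are countable in number. We also see that $g$ is upper semicontinuous. Hence $\rho(g)=\rho(\el g)=(\la_2/\la^2)\rho(g)$, and $\rho(g)=0$.
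\end{proof}

Formula (\ref{eq_key}) with $x=o$ reads
\begin{equation}\label{eq_phi}
\phi=\sum_{fy=o}Z_y/\phi(y).
\end{equation}
So the points of $f^{-1}(o)$ have finite skewness, and $\phi\in\cA_\Gamma$, where $\Gamma$ is the finite tree which they span with $o$. Since these points are not in $\cK$, we have $\min_\Gamma g>0$.

Let $\cA$ be the closure of the union of the algebras $\cA_{\Gamma'}$ over all finite trees $\Gamma'\subset\set{g>0}$. It is an algebra containing $1$, $h$ and $\log\phi$. It is also the closed span of the $Z_\nu$ with $\nu$ divisorial and $g(\nu)>0$. For these, $\el^nZ_\nu=\la^{-n}\phi_n(\nu)Z_{f^n\nu}$ lies in $\cA$ and tends uniformly to $g(\nu)h$. Since the $\el^n$ are uniformly bounded,
\begin{equation}\label{eq_cv}
\el\cA\subset\cA,\qquad \el^n\psi\to\rho(\psi)\,h\quad\text{uniformly on }\cV,\text{ for every }\psi\in\cA .
\end{equation}

The next lemma deals with the possible zeros of $h$.

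\begin{lem}\label{lem_W}
There is $0<\delta<1$ such that $W=\set{h\geq\delta}$ satisfies $f^{-1}(W)\subset\set{h>\delta}$, and $g=1$ off $W$.
\end{lem}

\begin{proof}
If $\alpha(\nu_*)>0$, take $\delta<\alpha(\nu_*)$, so that $h>\delta$ everywhere. Assume $\alpha(\nu_*)=0$. Since $\el h(\nu_*)=0$, every preimage of $\nu_*$ is a zero of $h$, hence is $\geq\nu_*$. Consider (\ref{eq_key}) with $n=1$ and $x=\nu_*$. Its right side is nonnegative, while its left side would be negative at a preimage $y>\nu_*$. So $f^{-1}(\nu_*)=\set{\nu_*}$, and the formula becomes
$$\phi\cdot(h\circ f)=(\la_2/\la)\,h .$$
In particular the minimum $2\delta$ of $h$ on $f^{-1}(o)$ is positive. By (\ref{eq_disk}) and (\ref{eq_phi}), $\phi$ is constant on the disk $\set{h<2\delta}$, with value $\phi(\nu_*)=\la$. On this disk $h\circ f=(\la_2/\la^2)h$. So $f$ maps $\set{h\leq\delta}$ into $\set{h<\delta}$. There $\phi_n=\la^n$ for all $n$, hence $g=1$.
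\end{proof}

\subsection{The mean exponent}

We prove item iv.\ of Theorem \ref{thm_tree}, with $\chi=\rho(h\log\phi)$. For $\psi\in\cA$, two applications of (\ref{eq_cv}) give, uniformly on $\cV$,
\begin{equation}\label{eq_mean}
\el^n(\psi\log\phi_n)=\sum_{j<n}\el^{n-j}\big(\log\phi\cdot\el^j\psi\big)=n\chi\rho(\psi)h+o(n).
\end{equation}
With $\psi=1$ this is the first assertion.

The second is a variant of the classical perturbation argument for transfer operators. Put $\xi_n=\log\phi_n-n\chi$ and $H=h+g$. By Lemma \ref{lem_W}, $\delta\leq H\leq1+C_0$. By (\ref{eq_mean}) we can fix $n\geq1$ with $\abs{\el^n(h\xi_n)}\leq\delta\eta n/4$. For small $t>0$, Taylor's formula and (\ref{eq_g}) give
$$\el^n(he^{\pm t\xi_n})\leq h+t\delta\eta n/2,\qquad
\el^n(ge^{\pm t\xi_n})\leq e^{t\sup\abs{\xi_n}}(\la_2/\la^2)^ng\leq g .$$
Thus $\el^n(He^{\pm t\xi_n})\leq e^{t\eta n/2}H$. Since $\xi_{(k+1)n}=\xi_n+\xi_{kn}\circ f^n$, iteration yields
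$$\el^{kn}(e^{\pm t\xi_{kn}})\leq\delta^{-1}(1+C_0)\,e^{t\eta kn/2}.$$
This gives (\ref{eq_pressure}) with $\tau=kn$ and $k$ large.

\subsection{The extreme exponents}

Fix $0<c<C_0^{-1}\min_\Gamma g$, and call {\sl cells} the disks which make up $\set{g<c}$. They cover the nonempty set $\cK$. They lie in $W$, because $c<1$.

\begin{lem}\label{lem_cells}
Let $U$ be a cell. Then $\Sigma_n$ is constant on $U$ for every $n$, and $f^k(U)\supset W$ for some $k$.
\end{lem}

\begin{proof}
By (\ref{eq_g}), $g>c$ on $f^j(\Gamma)$ for all $j\geq0$. So no iterated preimage of a point of $U$ lies in $\Gamma$. Since $\phi$ is locally constant off $\Gamma$, $\phi_n$ is locally constant on $f^{-n}(U)$. By continuity of the fibers, $\Sigma_n$ is locally constant on the connected set $U$.

Let $b$ be the boundary of $U$, and take $b'\in U$ of finite skewness with $g(b')>0$. The function $\psi=Z_b-Z_{b'}$ belongs to $\cA$, vanishes off $U$, and has $\rho(\psi)>0$. By (\ref{eq_cv}), $\el^k\psi>0$ on $W$ for large $k$. So every point of $W$ has a preimage in $U$ under $f^k$.
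\end{proof}

Let $a_n=\max_W\min\Sigma_n$ and $b_n=\min_W\max\Sigma_n$. Since $f^{-1}(W)\subset W$, the first sequence is submultiplicative and the second is supermultiplicative. We define
$$\ell_-=\lim a_n^{1/n}=\inf a_n^{1/n}\geq e^{-A},\qquad \ell_+=\lim b_n^{1/n}=\sup b_n^{1/n}\leq\la .$$
Let $U$ and $k$ be as in the lemma, and let $f^ny\in U$. For every $x\in W$, the list $\Sigma_{n+k}(x)$ has an entry within a factor $e^{Ak}$ of $\phi_n(y)$. Hence $a_{n+k}\leq e^{Ak}\phi_n(y)$ and $b_{n+k}\geq e^{-Ak}\phi_n(y)$. So there is a constant $C_U$ such that
\begin{equation}\label{eq_cell}
C_U^{-1}\ell_-^n\leq\phi_n(y)\leq C_U\ell_+^n\qquad\text{whenever }f^ny\in U .
\end{equation}
For $x\in U$ we also have $\min\Sigma_n(x)\leq a_n$ and $\max\Sigma_n(x)\geq b_n$. Thus $(\min\Sigma_n(x))^{1/n}\to\ell_-$ and $(\max\Sigma_n(x))^{1/n}\to\ell_+$. As $U$ contains an iterated preimage of $o$, item i.\ is proved.

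For an invariant probability measure, $\phi_n^{1/n}$ converges almost everywhere. The cells being countable in number, almost every point of $\cK$ returns infinitely often to its own cell. By (\ref{eq_cell}) the limit at such a point lies in $[\ell_-,\ell_+]$. This proves item ii.

To order the constants, take $x$ in a cell, and give the points $y\in f^{-n}(x)$ probabilities proportional to $1/\phi_n(y)$. The normalizing factor is $\la^n\el^n1(x)\asymp\la^n$. So the arithmetic mean of $\phi_n$ is comparable to $(\la_2/\la)^n$. Its geometric mean is $e^{n\chi+o(n)}$ by item iv. Both lie between $\min\Sigma_n(x)$ and $\max\Sigma_n(x)$, and therefore $\ell_-\leq e^\chi\leq\la_2/\la\leq\ell_+$.

\subsection{The gap below the maximal speed}

It remains to prove item iii. For this the constant in (\ref{eq_cell}) has to be made uniform.

\begin{prop}
If $\ell_+<\la$, there are finitely many cells.
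\end{prop}

\begin{proof}
Put $c'=c/C_0\leq c$. By Lemma \ref{lem_sublevel}, finitely many of the disks $U_i$ which make up $\set{g<c'}$ carry all the mass of $\rho$ except at most $c'/2$. Pick a point $x_i$ of finite skewness in each of them, and set
$$P=\set{x_i},\qquad \Phi=\sum\rho(U_i)Z_{x_i}\leq C_0 .$$
If $g(\nu)\geq c'$, then $Z_\nu$ is constant on each $U_i$ by (\ref{eq_disk}). Since $Z_\nu\leq1$, we get $g(\nu)\leq\Phi(\nu)+c'/2$. Thus $\Phi\geq c'/2$ on $\set{g\geq c'}$.

Let $U$ be a cell with boundary $b$, and suppose that $U\cap f^{-j}(P)=\emptyset$. By (\ref{eq_key}) and (\ref{eq_disk}), the function $\phi_j\cdot(\Phi\circ f^j)$ is constant on $U\cup\set b$. By (\ref{eq_g}), $\phi_j(b)\geq c'\la^j$ and $g(f^jb)\geq c'$. Therefore
$$\phi_j\geq\frac{c'^2}{2C_0}\la^j\quad\text{on }U .$$

Since $P\subset W$, Lemma \ref{lem_cells} provides a smallest $k\geq0$ for which $U$ contains a point $y\in f^{-k}(P)$. If $k\geq1$, the last estimate with $j=k-1$ gives $\phi_k(y)\geq c''\la^k$, with $c''>0$ independent of $U$. On the other hand $P$ lies in finitely many cells, so (\ref{eq_cell}) gives $\phi_k(y)\leq C\ell_+^k$, with $C$ independent of $U$. As $\ell_+<\la$, the integer $k$ is at most some $k_0$. Every cell thus meets the finite set $\bigcup_{k\leq k_0}f^{-k}(P)$.
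\end{proof}

Assume $\ell_+<\la$. By the proposition and (\ref{eq_cell}), there is $C$ such that $\phi_n(\nu)\leq C\ell_+^n$ whenever $g(f^n\nu)<c$. Choose $n$ so large that $a=c\la^n/(2C_0)$ exceeds $\max(1,C\ell_+^n)$. If $\phi_n(\nu)\geq a$, then $g(f^n\nu)\geq c$. Hence $\nu\notin\cK$, and $\phi_n(f^n\nu)\geq2a$ by (\ref{eq_g}). This proves item iii., and completes the proofs of Theorems \ref{thm_tree} and \ref{thm_main}.\hfill$\square$

\section{Miscellaneous remarks}\label{sec_misc}

\subsection{Dynamical degrees as escape rates}
Let $f$ be proper with $\la_1>1$. By Theorem \ref{thm_main}, $\la_1$ is always an escape rate, and so is $\la_2/\la_1$ when $\la_2>\la_1$. If any other number larger than 1 is an escape rate, then a whole interval of rates occurs. The asymptotic \L ojasiewicz exponent, when it is larger than 1, is attained by an orbit.

\subsection{Cases left open}
Properness is needed to extend $f$ to $\cX$, and we prove nothing for other maps. Item ii.\ of Theorem \ref{thm_main} says nothing about unbounded orbits which do not tend to infinity, or about maps with $\ell_*\leq1$ for which infinity is not attracting. One may ask whether, for every proper map, $\norm T$-almost every point of $\cd$ has rate $1$ or $\ell_*$.

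\end{document}
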